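\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rank}

\title{An Elementary Approach to Noether's Problem\\ for Semidirect Products of Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{Mathematics Subject Classification}. 14E08, 13A50, 11R18.}
\footnotetext{\textit{Keywords and phrases}. Noether's problem, permutation lattices, cyclotomic integers, M\"obius inversion.}}

\begin{abstract}
\noindent
Let $t$ have order $n$ modulo an odd integer $m$, let $G=C_m\rtimes C_n$ be the corresponding semidirect product, and let $k$ be a field containing $\zeta_m$ and $\zeta_n$. The criterion of Kang and Zhou asserts that $k(G)$ is rational over $k$ if the ideal $\id{\zeta_e-t,m}$ of $\Z[\zeta_e]$ is principal for every $e\mid n$. Their proof rests on the birational classification of algebraic tori. We give a short proof that uses only Fischer's theorem, the No-Name Lemma, the Chinese Remainder Theorem and M\"obius inversion.

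The original proof needs an unstated condition, which is automatic if $\gcd\{m,n\}=1$ or if $m$ is a prime power. Under a weaker condition we obtain the criterion exactly as stated. In general we obtain it with $m$ replaced in the ideal by an explicit divisor $m_e$, and we show that the original method cannot avoid this correction. We do not decide the uncorrected statement in the remaining cases.
\end{abstract}

\section{Introduction}

Let $k$ be a field and let $G$ be a finite group. Take one variable $x(g)$ for each $g\in G$, and let $G$ permute these variables by the rule $h\cdot x(g)=x(hg)$. The field of invariant rational functions is denoted by $k(G)$. Noether's problem is to decide whether $k(G)$ is rational, that is, purely transcendental, over $k$. For abelian groups the basic result is the following.

\begin{theorem}[Fischer; see {\cite[Theorem 6.1]{Sw1}}]\label{fischer}
If a finite abelian group $G$ of exponent $e$ acts linearly on the variables of $k(x_1,\ldots,x_s)$ and $\zeta_e\in k$, then $k(x_1,\ldots,x_s)^G$ is rational over $k$.
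\end{theorem}

This paper is concerned with the following groups.

\begin{defn}\label{group}
Let $m\ge1$, and let $t$ be an integer whose class in $(\Z/m\Z)^\times$ has order $n$. Put
\[
G_{m,n}=\id{\sigma,\tau:\sigma^m=\tau^n=1,\ \tau^{-1}\sigma\tau=\sigma^t}.
\]
Write $m=q_1\cdots q_r$, where the $q_i$ are powers of distinct primes $p_i$. Let $n_i$ be the order of $t$ modulo $q_i$, so that $n$ is the least common multiple of the $n_i$. For $e\mid n$ put
\[
m_e=\prod_{i:\ e\mid n_i}q_i .
\]
\end{defn}

Kang \cite{Ka} proved that $\C(G_{m,n})$ is rational when $\Z[\zeta_n]$ has class number one, which happens for only finitely many $n$ \cite{MM}. For prime $n$, Chu and Huang \cite{CH} replaced this hypothesis by the solvability of a norm equation; their proof is a matrix computation. Kang and Zhou then stated a criterion for arbitrary $n$.

\begin{theorem}[as stated by Kang and Zhou {\cite[Theorem 1.6]{KZ}}]\label{KZ}
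Suppose that $m$ is odd and that $\id{\zeta_e-t,m}$ is a principal ideal of $\Z[\zeta_e]$ for every $e\mid n$. Then $k(G_{m,n})$ is rational over every field $k$ containing $\zeta_m$ and $\zeta_n$.
\end{theorem}

Their proof starts from the projectivity of the ideals $\id{\tau-t,q_i}$ of the group ring of $\id\tau$. It then applies the computation of the flabby class group of a cyclic group \cite{EM2,Sw2}, and the theorem that a stably rational torus with cyclic splitting group and projective character lattice is rational \cite{EM1,Le}.

Our purpose is to give a proof that needs none of these results. A correction has to be made first. The ideal $\id{\tau-t,q_i}$ is \emph{not} projective when $p_i\mid n/n_i$ (see Section 5). Thus the argument of \cite{KZ} establishes Theorem \ref{KZ} only under the condition
\begin{equation}\label{hidden}
p_i\nmid n/n_i\quad\text{for } 1\le i\le r .
\end{equation}
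The following form of the criterion needs no such condition.

\begin{theorem}\label{main}
Suppose that $m$ or $n$ is odd and that $\id{\zeta_e-t,m_e}$ is a principal ideal of $\Z[\zeta_e]$ for every $e\mid n$. Then $k(G_{m,n})$ is rational over every field $k$ containing $\zeta_m$ and $\zeta_n$.
\end{theorem}

Call $p_i$ \emph{exceptional} if $p_i\mid n/n_i$ and $t\not\equiv\pm1\pmod{p_i}$.

\begin{theorem}\label{literal}
If no $p_i$ is exceptional, then $m_e$ may be replaced by $m$ in Theorem \ref{main}. In particular, Theorem \ref{KZ} holds as stated whenever \eqref{hidden} holds, for instance if $\gcd\{m,n\}=1$ or $m$ is a prime power. It also holds whenever $n$ is a prime power.
\end{theorem}

These theorems contain Theorem 4.3 and Lemma 4.4 of \cite{KZ}, and they yield the density theorem of that paper (Theorem \ref{density} below). Moreover, Theorem \ref{main} covers every case in which the torus used in \cite{KZ} is stably rational (Theorem \ref{sharp}). There are, however, triples $(m,n,t)$ with an exceptional prime that satisfy the hypothesis of Theorem \ref{KZ} but not that of Theorem \ref{main} (Example \ref{ex}). For such triples the proof in \cite{KZ} fails, and we neither prove nor disprove the assertion.

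Here is the idea of the proof. Instead of a lattice, we study the finite module $A=\Z/m\Z$ on which $\tau$ acts as $t$. We construct an isomorphism $A\oplus B\simeq C$ in which $B$ and $C$ are direct sums of finite modules $\Z[X]/\id{X^d-1,f}$ with $d\mid n$. One fibre product converts this isomorphism into stable rationality, and the regular representation has enough spare variables to give rationality.

Several ingredients are borrowed. The passage to monomials in Lemma \ref{reduce} is the one used in \cite{KZ}, and goes back to Masuda \cite{Ma}. The fibre product is Schanuel's trick. The ideals $\id{\zeta_e-t,m_e}$ are modelled on those in Lenstra's solution of the abelian case \cite{Le}, and Theorem \ref{main} could also be deduced from his theory. The closest precedent for Lemma \ref{moebius} is Swan's M\"obius formula for flabby classes (\cite[Theorem 5.1 and Corollary 5.2]{Sw2}; see also \cite[Theorem 4.1]{EK}). Our simplification is to perform the inversion on finite modules of order prime to $n$, where it amounts to counting direct summands.

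\medskip\noindent
\textbf{Standing notations.}
We keep the notation of Definition \ref{group}, and write $\pi=\id\tau\simeq C_n$. The symbols $\Phi_e$, $\phi$ and $\mu$ denote the cyclotomic polynomial and the Euler and M\"obius functions. The condition $\zeta_e\in k$ means that $k^\times$ has an element of order $e$. For divisors $d$ and $e$ of $n$ put
\[
R_d=\Z[X]/\id{X^d-1},\qquad \Z[\zeta_e]=\Z[X]/\id{\Phi_e}.
\]
These rings and their quotients are $\pi$-modules, with $\tau$ acting as multiplication by $X$. In particular $R_n=\Z\pi$ and $A=R_n/\id{X-t,m}$.

\section{Preliminaries}

\begin{defn}
A \emph{$\pi$-lattice} is a $\pi$-module $N$ that is free of finite rank over $\Z$. It is a \emph{permutation lattice} if $\pi$ permutes some basis; $R_d$ is an example of rank $d$. If $L$ is a field with a $\pi$-action, $L(N)$ denotes the fraction field of the group algebra $L[N]$, with $\pi$ acting on both $L$ and $N$. Thus the elements of $N$ become Laurent monomials in $\rk N$ variables. The action on $k$ is always trivial.
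\end{defn}

Besides Theorem \ref{fischer}, the only result on rationality needed for Theorems \ref{main} and \ref{literal} is the following form of Hilbert's Theorem 90.

\begin{theorem}[No-Name Lemma {\cite[Theorem 1]{HK}}]\label{noname}
Let a finite group $G$ act on a rational function field $L(x_1,\ldots,x_s)$. Suppose that $G$ preserves $L$ and $L+Lx_1+\cdots+Lx_s$, and acts faithfully on $L$. Then $L(x_1,\ldots,x_s)^G$ is rational over $L^G$, of transcendence degree $s$.
\end{theorem}

\begin{lemma}[cf.\ {\cite[Section 1]{Le}}]\label{ext}
Let $0\to N\to E\to P\to0$ be an exact sequence of $\pi$-lattices, where $P$ is a permutation lattice. If $\pi$ acts faithfully on $L(N)$, then $L(E)^\pi$ is rational over $L(N)^\pi$, of transcendence degree $\rk P$.
\end{lemma}

\begin{proof}
Lift a permuted basis of $P$ to monomials $x_1,\ldots,x_s\in E$. Then $L(E)=L(N)(x_1,\ldots,x_s)$, and each $\tau(x_i)$ is the product of some $x_j$ and a monomial in $N$. Apply Theorem \ref{noname}.
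\end{proof}

\section{Some quotients of $\Z[\zeta_e]$}

In this section $n\ge2$. If $\alpha$ is an element of a commutative ring and $a,b$ are coprime integers, then
\begin{equation}\label{prod}
\id{\alpha,a}\id{\alpha,b}=\id{\alpha^2,a\alpha,b\alpha,ab}=\id{\alpha,ab}.
\end{equation}

\begin{lemma}\label{crt}
Let $d\mid n$, and let $S$ be a quotient ring of $R_d$ in which $n$ is invertible. Then $S$ is finite and $S\simeq\bigoplus_{c\mid d}S/\Phi_cS$.
\end{lemma}

\begin{proof}
The finitely generated abelian group $S$ satisfies $nS=S$, so it is finite. Put $F=X^d-1=\prod_{c\mid d}\Phi_c$. For distinct divisors $c,c'$ of $d$, the ideal $\id{\Phi_c,\Phi_{c'}}$ contains $F$ and its derivative $F'$. Hence it contains $XF'-dF=d$, which is a unit of $S$. So the ideals $\Phi_cS$ are pairwise comaximal with product zero, and the Chinese Remainder Theorem applies.
\end{proof}

The next lemma takes the place of the theory of flabby classes.

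\begin{lemma}\label{moebius}
Let $e\mid n$, and let $\beta\in\Z[\zeta_e]$ satisfy $\id{\beta,n}=\Z[\zeta_e]$. Then there is $f\in\Z[X]$ such that $R_d/\id f$ is finite for all $d\mid e$ and
\[
\Z[\zeta_e]/\id\beta\ \oplus\bigoplus_{d\mid e,\ \mu(e/d)=-1}R_d/\id f\ \simeq\bigoplus_{d\mid e,\ \mu(e/d)=1}R_d/\id f .
\]
\end{lemma}

\begin{proof}
Choose $g\in\Z[X]$ with $g(\zeta_e)=\beta$; then $\id{g,\Phi_e,n}=\Z[X]$. Choose $l\ge1$ such that $x^l=1$ for every non-zero element $x$ of every residue field of the finite ring $R_e/\id n$. Put
\[
f=g+(1-g^l)\Phi_e .
\]
In each of these residue fields, either $g\ne0$ and $f=g$, or $g=0$ and $f=\Phi_e\ne0$. Therefore $\id{f,n}=R_e$, and $n$ is invertible in $R_d/\id f$ for every $d\mid e$. By Lemma \ref{crt}, $R_d/\id f$ is finite and
\[
R_d/\id f\simeq\bigoplus_{c\mid d}D_c,\qquad\text{where } D_c=\Z[X]/\id{\Phi_c,f}.
\]
Since $f(\zeta_e)=\beta$, we have $D_e=\Z[\zeta_e]/\id\beta$. For $c\mid e$, the sum of $\mu(e/d)$ over all $d$ with $c\mid d\mid e$ equals $1$ if $c=e$, and $0$ otherwise. So each $D_c$ occurs equally often on the two sides of the asserted isomorphism.
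\end{proof}

To arrive at modules of order prime to $n$, we will change $t$ within its residue class.

\begin{lemma}\label{lift}
Let $q>1$ be a power of a prime $p$, and let $t$ have order $d$ modulo $q$. Suppose that $p$ or $d$ is odd. For every integer $b\ge1$ there is an integer $u>1$ such that $u\equiv t\pmod q$ and $(u^d-1)/q$ is prime to $b$.
\end{lemma}

\begin{proof}
We first find $u_0\in\{t,t+q\}$ with $pq\nmid u_0^d-1$. If $p\nmid d$, then
\[
(t+q)^d-t^d\equiv dt^{d-1}q\not\equiv0\pmod{pq},
\]
so one of the two choices works. If $p\mid d$, put $w=t^{d/p}$. Then $q\nmid w-1$, while $w\equiv w^p\equiv1\pmod p$. Since $p$ is now odd, $1+w+\cdots+w^{p-1}\equiv p\pmod{p^2}$. Hence $pq\nmid w^p-1$, and $u_0=t$ works.

Now take $u>1$ congruent to $u_0$ modulo $pq$ and divisible by every prime factor of $b$ other than $p$.
\end{proof}

\section{The main results}

\begin{lemma}\label{reduce}
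Let $\zeta_m,\zeta_n\in k$. Suppose that there are exact sequences of $\pi$-modules
\[
0\to P\to P\to B\to0,\qquad 0\to Q\to Q\to A\oplus B\to0,
\]
where $P$ and $Q$ are permutation lattices, $\pi$ acts faithfully on $Q$, and $\rk P+\rk Q\le(m-1)n$. Then $k(G_{m,n})$ is rational over $k$.
\end{lemma}

\begin{proof}
Step 1. Write $G=G_{m,n}$. For $j\in\Z/n\Z$ put $y_j=\sum_{0\le i<m}\zeta_m^{-i}x(\tau^j\sigma^i)$. These linear forms are independent, and
\[
\sigma\cdot y_j=\zeta_m^{t^j}y_j,\qquad \tau\cdot y_j=y_{j+1}.
\]
Thus $G$ acts faithfully on $L=k(y_0,\ldots,y_{n-1})$. Complete the $y_j$ to a basis of the linear forms. Theorem \ref{noname} shows that $k(G)$ is rational over $L^G$, of transcendence degree $(m-1)n$.

Identify the monomial $\prod y_j^{a_j}$ with $a=\sum a_jX^j\in R_n$. Then $\sigma$ multiplies this monomial by $\zeta_m^{a(t)}$. Hence $L^{\id\sigma}=k(M)$ and $L^G=k(M)^\pi$, where $M$ is the kernel of $R_n\to A$. Since $M$ has finite index in $R_n$, the action of $\pi$ on $M$ is faithful.

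\medskip
Step 2. Both $R_n\oplus P$ and $Q$ map onto $A\oplus B$. Let $E\subset(R_n\oplus P)\oplus Q$ be the lattice of pairs with equal images. The two projections give exact sequences
\[
0\to M\oplus P\to E\to Q\to0,\qquad 0\to Q\to E\to R_n\oplus P\to0 .
\]
By the second sequence and Lemma \ref{ext}, $k(E)^\pi$ is rational over $k(Q)^\pi$. So it is rational over $k$ by Theorem \ref{fischer}.

By Lemma \ref{ext}, applied to $M\subset M\oplus P$ and then to the first sequence, $k(E)^\pi$ is rational over $k(M)^\pi$, of transcendence degree $\rk P+\rk Q\le(m-1)n$. Comparing with Step 1, we see that $k(G)$ is $k$-isomorphic to a rational extension of $k(E)^\pi$. Hence it is rational over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n=1$, use Theorem \ref{fischer}. If $(m,n)=(3,2)$, then $A=R_2/\id{X-2}$, and Lemma \ref{reduce} applies with $P=0$ and $Q=R_2$. We exclude these two cases.

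\medskip
Step 1. Using Lemma \ref{lift} for $i=1,\ldots,r$ in turn, choose integers $t_i>1$ with
\[
t_i\equiv t\pmod{q_i},\qquad t_i^{n_i}-1=q_is_i,\qquad \gcd\{s_i,\ mns_1\cdots s_{i-1}\}=1 .
\]
Then $R_{n_i}/\id{X-t_i}\simeq\Z/q_i\Z\oplus\Z/s_i\Z$, with $\tau$ acting as $t_i$. The summands $\Z/q_i\Z$ add up to $A$. By Lemma \ref{crt},
\[
\Z/s_i\Z\simeq\bigoplus_{e\mid n_i}\Z[\zeta_e]/\id{\zeta_e-t_i,s_i}.
\]
As the $s_i$ are pairwise coprime, the Chinese Remainder Theorem gives
\begin{equation}\label{dec}
\bigoplus_{i}R_{n_i}/\id{X-t_i}\ \simeq\ A\oplus\bigoplus_{e\mid n}\Z[\zeta_e]/J_e,
\qquad J_e=\prod_{i:\ e\mid n_i}\id{\zeta_e-t_i,s_i}.
\end{equation}

\medskip
Step 2. If $e\mid n_i$, then $\zeta_e-t_i$ divides $t_i^{n_i}-1=q_is_i$. By \eqref{prod},
\[
\id{\zeta_e-t,q_i}\id{\zeta_e-t_i,s_i}=\id{\zeta_e-t_i}.
\]
Multiply over all $i$ with $e\mid n_i$, and use \eqref{prod} again. We find that $\id{\zeta_e-t,m_e}J_e$ is principal. By hypothesis the first factor is principal, so $J_e$ is principal. It is prime to $n$ because the $s_i$ are.

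Lemma \ref{moebius} therefore gives $\Z[\zeta_e]/J_e\oplus B_e^-\simeq B_e^+$, where
\[
B_e^{\pm}=\bigoplus_{d\mid e,\ \mu(e/d)=\pm1}R_d/\id{f_e}
\]
for some $f_e\in\Z[X]$. Put $B=\bigoplus_{e\mid n}B_e^+$. Adding all the $B_e^-$ to both sides of \eqref{dec}, we obtain
\[
A\oplus B\ \simeq\ \bigoplus_iR_{n_i}/\id{X-t_i}\ \oplus\ \bigoplus_{e\mid n}B_e^- .
\]
Whenever $R_d/\id f$ is finite, multiplication by $f$ on $R_d$ is injective. So we have the two exact sequences of Lemma \ref{reduce}, with
\[
P=\bigoplus_{d\mid e\mid n,\ \mu(e/d)=1}R_d,\qquad
Q=\bigoplus_iR_{n_i}\ \oplus\bigoplus_{d\mid e\mid n,\ \mu(e/d)=-1}R_d ,
\]
where the sums with $d\mid e\mid n$ run over pairs $(d,e)$. The action on $Q$ is faithful because $n$ is the least common multiple of the $n_i$.

\medskip
Step 3. It remains to bound the ranks. We have $\sum n_i\le\sum(q_i-1)\le m-1$. Each divisor $d$ of $n$ occurs in at most $n/d$ pairs $(d,e)$. Hence, if $\nu$ is the number of divisors of $n$,
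\[
\rk P+\rk Q\le(m-1)+n\nu .
\]
If $n\ge3$, then $n\le m-1$ and $\nu\le n-1$. If $n=2$, then $m\ge5$ and $n\nu=4$. In both cases $n\nu\le(m-1)(n-1)$, so $\rk P+\rk Q\le(m-1)n$. Lemma \ref{reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{literal}]
Let $e\mid n$. By \eqref{prod}, $\id{\zeta_e-t,m}$ is the product of $\id{\zeta_e-t,m_e}$ and the ideals $I=\id{\zeta_e-t,q_i}$ with $e\nmid n_i$. It suffices to show that each such $I$ is principal.

We may suppose that $I$ lies in a maximal ideal $\mathfrak p$. Write $p=p_i$ and $e=p^ae'$ with $p\nmid e'$. Modulo $\mathfrak p$, the element $\zeta_e$ has order $e'$ and equals $t$. So $e'$ is the order of $t$ modulo $p$, and $e'\mid n_i$. Since $e\nmid n_i$, we get $p^a\nmid n_i$, whence $p\mid n/n_i$. As $p$ is not exceptional, $e'\le2$. Thus $\Z[\zeta_e]=\Z[\zeta_{p^a}]$. The only prime of this ring above $p$ is $\id{1-\zeta_{p^a}}$, and $I$ is a power of it.

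Finally, if $n$ is a prime power and $p_i\mid n$, then $t\equiv t^n\equiv1\pmod{p_i}$. So no prime is exceptional in that case.
\end{proof}

For completeness we derive the density theorem. The use of the Hilbert class field is taken from \cite{KZ}, where it is credited to C.-L. Chai.

\begin{theorem}[{\cite[Theorems 4.7 and 4.8]{KZ}}]\label{density}
Let $n\ge1$, and let $h_n$ be the class number of $\Q(\zeta_n)$.

{\rm(1)} Let $p\equiv1\pmod n$ be a prime such that $\pm p$ is the norm of an element of $\Z[\zeta_n]$. If $\zeta_p,\zeta_n\in k$, then $k(G_{p,n})$ is rational over $k$.

{\rm(2)} The primes $p$ for which $\C(G_{p,n})$ is rational over $\C$ include a set of Dirichlet density $1/(\phi(n)h_n)$.
\end{theorem}

\begin{proof}
(1) An element of norm $\pm p$ generates a prime ideal above $p$. The primes above $p$ are conjugate, so all of them are principal. The ideal $\id{\zeta_n-t,p}$ has index dividing $p$, and is therefore principal. For a proper divisor $e$ of $n$, the ideal $\id{\zeta_e-t,p}$ contains the coprime integers $t^e-1$ and $p$, so it is the unit ideal. Apply Theorem \ref{main}.

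(2) The Hilbert class field $H$ of $\Q(\zeta_n)$ is Galois over $\Q$, of degree $\phi(n)h_n$. By Chebotarev's theorem, the odd primes $p$ that split completely in $H$ have density $1/(\phi(n)h_n)$. Such a $p$ splits completely in $\Q(\zeta_n)$, so $p\equiv1\pmod n$. A prime of $\Q(\zeta_n)$ splits completely in $H$ exactly when it is principal \cite{Ne}. Hence $p$ satisfies the hypothesis of (1).
\end{proof}

\section{The exceptional primes}

This section explains the difference between Theorems \ref{KZ} and \ref{main}; it is not used in the proofs above. Assume that $m$ is odd. Let $K$ be a field on which $\pi$ acts faithfully, and put $M_i=\id{X-t,q_i}\subset R_n$. The proof of Theorem \ref{KZ} in \cite{KZ} asserts that every $M_i$ is projective over $\Z\pi$. From this it concludes that $K(M_1\oplus\cdots\oplus M_r)^\pi$ is rational over $K^\pi$.

If $p_i\mid n/n_i$, the subgroup $\pi'\subset\pi$ of order $p_i$ acts trivially on $R_n/M_i=\Z/q_i\Z$. Then
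\[
H^2(\pi',M_i)\simeq H^1(\pi',\Z/q_i\Z)=\operatorname{Hom}(\pi',\Z/q_i\Z)\ne0,
\]
so $M_i$ is not projective. We now show that the conclusion drawn from projectivity can fail as well. Recall that a field extension is \emph{stably rational} if it becomes rational after adjoining finitely many variables.

\begin{theorem}[Lenstra {\cite[Theorem 2.6]{Le}}]\label{lenstra}
Let $N$ be a finite direct sum of $\pi$-lattices, each of which is a projective $R_d$-module for some $d\mid n$. If $K(N)^\pi$ is stably rational over $K^\pi$, then for every $e\mid n$ the quotient of $N/\Phi_eN$ by its torsion subgroup is a free $\Z[\zeta_e]$-module.
\end{theorem}

\begin{theorem}\label{sharp}
If $K(M_1\oplus\cdots\oplus M_r)^\pi$ is stably rational over $K^\pi$, then $\id{\zeta_e-t,m_e}$ is principal for every $e\mid n$.
\end{theorem}

\begin{proof}
Put $N_i=\id{X-t,q_i}\subset R_{n_i}$ and $N=\bigoplus N_i$. Both $\bigoplus M_i$ and $N$ are kernels of surjections from permutation lattices onto $A$. Let $E$ be the fibre product of these surjections. By Lemma \ref{ext}, $K(E)^\pi$ is rational over both $K(\bigoplus M_i)^\pi$ and $K(N)^\pi$. Hence $K(N)^\pi$ is stably rational over $K^\pi$.

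Choose $t_i$ and $s_i$ as in Step 1 of the proof of Theorem \ref{main}. By \eqref{prod} we have $N_i\id{X-t_i,s_i}=\id{X-t_i}$ in $R_{n_i}$, and $X-t_i$ is not a zero divisor. So $N_i$ is an invertible ideal, and hence is projective over $R_{n_i}$.

If $e\nmid n_i$, then $N_i/\Phi_eN_i$ is finite. If $e\mid n_i$, it maps onto the ideal $\id{\zeta_e-t,q_i}$, and the kernel is finite because both have rank $\phi(e)$. By Theorem \ref{lenstra}, $\bigoplus_{i:\,e\mid n_i}\id{\zeta_e-t,q_i}$ is free over $\Z[\zeta_e]$. Its top exterior power is isomorphic to $\id{\zeta_e-t,m_e}$, which is therefore principal.
\end{proof}

\begin{example}\label{ex}
Let $m=13\cdot79$ and $t=9$. The orders of $t$ modulo $13$ and $79$ are $3$ and $39$. Thus $n=39$, $m_{39}=79$, and the prime $13$ is exceptional.

The ideals $\mathfrak p=\id{\zeta_{39}-9,13}$ and $\mathfrak q=\id{\zeta_{39}-9,79}$ have norms $13$ and $79$. Neither is principal: the norm of a generator to $\Q(\sqrt{-39})$ would give an integer solution of $x^2+39y^2=52$ or of $x^2+39y^2=316$, and there is none. The class number of $\Q(\zeta_{39})$ is $2$, and that of $\Q(\zeta_e)$ is $1$ for $e=1,3,13$ (see the tables in \cite{Wa}). So $\id{\zeta_{39}-9,m}=\mathfrak p\mathfrak q$ is principal, and the hypothesis of Theorem \ref{KZ} holds.

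On the other hand, $\id{\zeta_{39}-9,m_{39}}=\mathfrak q$ is not principal. By Theorem \ref{sharp}, $K(M_1\oplus M_2)^\pi$ is not even stably rational over $K^\pi$. This does not show that $\C(G_{1027,39})$ is irrational over $\C$. It shows that a proof of rationality could not proceed through the rationality of this torus.
\end{example}

\end{document}
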